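\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\D}{\Delta}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hP}{\widehat P}
\newcommand{\hQ}{\widehat Q}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title[Incompressible surfaces and handle additions]{Incompressibility of surfaces after separating handle additions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ and $\beta$ be separating slopes on a boundary component $F$ of a simple $3$--manifold $M$. We prove that if $\partial M-F$ compresses in $M(\alpha)$ and $M(\beta)$ is reducible or $\partial$-reducible, then $\D(\alpha,\beta)=0$. This establishes the Qiu--Zhang conjecture whenever one of the handle additions compresses a boundary component other than $F$. We also obtain a higher-genus counterpart of Wu's theorem on Dehn fillings: if a closed incompressible surface is not joined to $F$ by an annulus, then the separating slopes that compress it are pairwise disjoint.
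\end{abstract}

\maketitle

\section{Introduction}

A compact orientable $3$--manifold $M$ is \emph{simple} if it contains no essential sphere, disk, annulus or torus. Fix a component $F$ of $\partial M$ with $g(F)\ge2$. A \emph{slope} is an isotopy class of essential simple closed curves on $F$. Attaching a $2$--handle along a slope $\gamma$ produces a manifold $M(\gamma)$, and we write $F_\gamma$ for the part of $\partial M(\gamma)$ that comes from $F$. The geometric intersection number of two slopes is denoted by $\D(\alpha,\beta)$.

Qiu and Zhang conjectured that two separating slopes on a simple manifold are disjoint if each of them yields a reducible or $\partial$-reducible manifold \cite[Conjecture~1]{QZ}. The mixed case is a theorem of Scharlemann and Wu \cite{SW}. The reducible--reducible case was recently settled by Guo \cite{Guo}, who combined the bound $\D\le2$ of \cite{QZ} with a sutured manifold theorem of Taylor \cite{Taylor}. For two $\partial$-reducible additions, Lou and Zhang proved $\D\le8$ \cite{LZ}. Li, Qiu, and Zhang treated genus two, and obtained $\D\le2$ in every genus when $\partial M-F$ compresses in both manifolds while $F_\alpha$ and $F_\beta$ do not \cite{LQZ}.

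We prove the conjectured conclusion as soon as $\partial M-F$ compresses in one of the two manifolds. Only annuli that meet $F$ need to be excluded. Call $M$ \emph{$F$--simple} if it is irreducible, boundary-irreducible and atoroidal, and no essential annulus has a boundary component on $F$.

\begin{theorem}\label{thm:main}
Let $M$ be $F$--simple, and let $\alpha,\beta\subset F$ be separating slopes. If $\partial M-F$ is compressible in $M(\alpha)$ and $M(\beta)$ is reducible or $\partial$-reducible, then $\D(\alpha,\beta)=0$.
\end{theorem}

In this generality the theorem applies to closed surfaces in the interior of $M$.

\begin{theorem}\label{thm:closed}
Let $M$ be simple, and let $\Sigma$ be a closed connected orientable incompressible surface of positive genus in its interior. Suppose that no annulus joins an essential curve on $\Sigma$ to a curve on $F$. Then the separating slopes $\gamma\subset F$ for which $\Sigma$ compresses in $M(\gamma)$ are pairwise disjoint. In particular, there are at most $2g(F)-3$ of them.
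\end{theorem}

A surface parallel to $F$ shows that the annulus hypothesis cannot be dropped. For Dehn fillings on a torus, the corresponding theorem is Wu's bound $\D\le1$ \cite{Wu}, and there intersecting slopes do occur \cite{Berge}.

Theorem~\ref{thm:main} does not finish the Qiu--Zhang conjecture. Together with \cite{SW,Guo}, it leaves exactly one case open: $F_\alpha$ and $F_\beta$ both compress, and $\partial M-F$ stays incompressible in both manifolds.

The proof uses intersection graphs as in \cite{CGLS,SW}, with the signed labels of \cite{ZQL,LQZ}. The difficult case is $\D=2$, where the graphs have too few edges for the usual counting arguments. We handle it with an isotopy that turns interior edges into boundary edges (Lemma~\ref{lem:rectangle}) and a construction of a smaller compressing disk from two copies of part of a given one (Lemma~\ref{lem:barrier}).

Section~2 recalls the results we use and reduces the problem to two disks with boundary on $\partial M-F$. Section~3 sets up their intersection graphs and shows that $\D=2$. Section~4 describes the outermost parts of the graphs, and Section~5 derives the contradiction.

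\section{Preliminaries}

All $3$--manifolds are compact, connected and orientable. We write $S=\partial M-F$.

\subsection{Known results}

The first statement combines \cite[Corollary~4.4]{SW} with \cite[Theorem~1.1]{Guo}. The second is a special case of \cite[Theorem~1.1]{Myers}.

\begin{theorem}[Scharlemann--Wu, Guo]\label{thm:SWG}
Let $M$ be simple, and let $\alpha,\beta\subset F$ be separating slopes. If $M(\alpha)$ is reducible and $M(\beta)$ is reducible or $\partial$-reducible, then $\D(\alpha,\beta)=0$.
\end{theorem}

\begin{theorem}[Myers]\label{thm:Myers}
In a $3$--manifold without sphere boundary components, every properly embedded arc is homotopic rel endpoints to a properly embedded arc with simple exterior.
\end{theorem}

\subsection{A gluing lemma}

\begin{lemma}\label{lem:glue}
Let $M$ be $F$--simple, and let $\alpha,\beta\subset F$ be separating slopes with $\D(\alpha,\beta)>0$. If $S$ compresses in $M(\alpha)$, then $M(\beta)$ is irreducible and $F_\beta$ is incompressible in $M(\beta)$.
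\end{lemma}

\begin{proof}
Fix a compressing disk for $S$ in $M(\alpha)$. On each non-toral component $G$ of $S$ choose an essential curve $\gamma$, taking the boundary of this disk if it lies on $G$. Let $W_G$ be the connected sum of $S^1\times S^2$ with the one or two components of $G_\gamma\times I$, where $G_\gamma$ is $G$ surgered along $\gamma$. By Theorem~\ref{thm:Myers}, $W_G$ contains an arc with simple exterior $Z_G$ such that one component of $\partial Z_G$, marked by the meridian of the arc, is homeomorphic to $(G,\gamma)$. Glue every $Z_G$ to $M$ along $G$, and call the result $M_1$.

The gluing surfaces are incompressible and the $Z_G$ are simple. Hence $M_1$ is irreducible and boundary-irreducible, and an essential torus or annulus in $M_1$ can be isotoped into $M$. There is no such torus. Such an annulus would have both ends on tori, which would make $M$ Seifert fibered, contrary to $g(F)\ge2$. So $M_1$ is simple.

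The manifold $M_1(\alpha)$ is reducible. Indeed, if the disk has its boundary on a non-toral component $G$, then $M_1(\alpha)$ contains $W_G$ and hence a nonseparating sphere. Otherwise the disk compresses a torus to a sphere separating that torus from $F_\alpha$. By Theorem~\ref{thm:SWG}, $M_1(\beta)$ is irreducible and boundary-irreducible. A compressing disk for $F_\beta$ in $M(\beta)$ would survive in $M_1(\beta)$. So would a reducing sphere, because each $Z_G$ meets $\partial M_1$.
\end{proof}

\section{Reduction to distance two}

Assume that Theorem~\ref{thm:main} fails for $M,\alpha,\beta$. Then $\D=\D(\alpha,\beta)$ is positive and even. By Lemma~\ref{lem:glue}, $S$ compresses in $M(\beta)$ as well. Applying the lemma in both directions, we see that $M(\alpha)$ and $M(\beta)$ are irreducible and that $F_\alpha$ and $F_\beta$ are incompressible. In particular, no torus in $S$ compresses in either manifold. The situation is now symmetric, and \emph{every statement below also holds with $\alpha$ and $\beta$ exchanged}.

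\subsection{The intersection graphs}

Choose compressing disks $\hP\subset M(\alpha)$ and $\hQ\subset M(\beta)$ for $S$ that meet the $2$--handles in the least possible numbers $p$ and $q$ of disks parallel to the cores. Put $P=\hP\cap M$ and $Q=\hQ\cap M$. The curves $\alpha_1,\dots,\alpha_p$ of $\partial P\cap F$, numbered from bottom to top across the attaching annulus, are the \emph{rows}. The curves $\beta_1,\dots,\beta_q$ of $\partial Q\cap F$, numbered in the same way, are the \emph{columns}. We require $P$ and $Q$ to be transverse and each row to meet each column in $\D$ points. An \emph{outer arc} of a column is an arc that leaves the annulus between $\alpha_1$ and $\alpha_p$ and runs until it first returns. Outer arcs of rows are defined likewise.

An \emph{edge} is an arc of $P\cap Q$ with an end on $F$. It is \emph{interior} if both ends lie on $F$, and a \emph{boundary edge} otherwise. Subject to the conditions above, we minimize \emph{first the number of interior edges, and then $|P\cap Q|$}. The edges form graphs $\Gamma_P\subset\hP$ and $\Gamma_Q\subset\hQ$. The vertices of $\Gamma_P$ are the disks bounded by the rows, and those of $\Gamma_Q$ are the disks bounded by the columns.

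\begin{lemma}\label{lem:basic}
Every component of $P\cap Q$ is essential in $P$ and in $Q$. No two edges are parallel in both graphs.
\end{lemma}

\begin{proof}
A compression of $P$ would reduce $p$. So would a boundary-compression along an arc in $S$ or along an arc joining adjacent rows. A boundary-compression along an essential arc outside the attaching annulus would make an essential curve on $F_\alpha$ null-homotopic in $M(\alpha)$. Thus $P$, and likewise $Q$, is incompressible and boundary-incompressible. The first assertion follows by the usual innermost disk and outermost arc arguments, which create no new edges.

The second is proved as in \cite[Lemma~2.1]{SW}. A closest pair of edges parallel in both graphs cuts off two rectangles whose union is an annulus or a M\"obius band meeting $F$. An annulus of this kind is incompressible because rows and columns are in minimal position. It is not boundary-parallel because it contains an essential arc of $P$. In the case of a M\"obius band, the frontier of a regular neighborhood is an essential annulus. Both contradict $F$--simplicity.
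\end{proof}

Orient $P$ and $Q$. A point of $\alpha_u\cap\partial Q$ has \emph{row label} $+u$ if $\partial Q$ crosses $\alpha_u$ upward there, and $-u$ otherwise. Since $\alpha$ separates, the labels along each column read
\[
+1,\dots,+p,-p,\dots,-1,
\]
repeated $\D/2$ times. We identify the labels with $\Z/2p$ in this cyclic order and write $[x,y]$ for the arc from $x$ to $y$. \emph{Column labels} are defined in the same way from $\partial P$. We use row labels in $\Gamma_Q$ and column labels in $\Gamma_P$.

The \emph{parity rule} says that $\partial P$ and $\partial Q$ intersect with opposite signs at the two ends of an interior edge. Call two rows \emph{parallel} if the normal to $P$ points upward on both or downward on both. Then the row labels at the ends of an interior edge have opposite signs exactly when the two rows are parallel. In particular, these labels are different.

\subsection{Winding numbers}

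Let $\Gamma\subset\Gamma_Q$ be a connected graph of interior edges, possibly a single vertex. Its \emph{outer face} is the one containing $\partial\hQ$, and its other faces are \emph{bounded}. Walk around a face $f$, keeping it on the left. Along each corner the label advances by some amount $\ell\ge1$. Along each edge we let the label move backward, by some $\delta\in\{1,\dots,2p-1\}$. Set
\[
\omega(f)=\frac1{2p}\Bigl(\sum\delta-\sum\ell\Bigr)\in\Z .
\]
Lift the walk to $\Z$. Its corners become intervals $[x_j,y_j]$ with $x_j<y_{j-1}$. The walk \emph{passes} an interval $[z,z']$, where $z\le z'$, at step $j$ if $y_{j-1}\le z'<y_j$. In that case
\begin{equation}\label{eq:pass}
[z,z']\subset(x_j,y_j)\qquad\text{or}\qquad z\le x_j<y_{j-1}\le z'.
\end{equation}

A disk face of $\Gamma_Q$ bounded by interior edges has corners of length one, so it has $\omega\ge0$. Equality holds exactly when all its corners carry the same pair of labels, and we then call it a \emph{Scharlemann face}. Its corners cannot join two adjacent rows, since tubing $\hP$ between these rows and compressing along the face would reduce $p$; compare \cite[Lemma~2.5.2]{CGLS}. So its corners are outer arcs and its edges are loops in $\Gamma_P$. An \emph{$x$--cycle} is a cycle that can be oriented so that every edge has label $x$ at its tail.

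\begin{lemma}\label{lem:wind}
Suppose that the bounded faces of $\Gamma$ contain no vertices of $\Gamma_Q$.
\begin{enumerate}
\item A bounded face with $\omega\le0$ contains a Scharlemann face. This applies to a face bounded by an $x$--cycle.
\item If every bounded face has $\omega\ge1$, then the outer face has $\omega\le-1$. The outer walk, continued periodically, then passes every interval, and every label lies in the interior of an outer corner.
\end{enumerate}
\end{lemma}

\begin{proof}
The two sides of an edge contribute a total of $2p$ to $\sum\delta$. So if $r$ edges cut $f$ into faces $f_0,\dots,f_r$ of $\Gamma_Q$, then $\omega(f)=\sum\omega(f_j)-r$. Along an $x$--cycle, each edge and the corner at its head satisfy $\ell\equiv\delta\pmod{2p}$, so $\ell\ge\delta$. This proves (1). If $\Gamma$ has $n$ vertices and $E$ edges, then it has $E-n+1$ bounded faces, and the sum of $\omega$ over all faces is $E-n\D/2$. This gives (2), the last assertion being \eqref{eq:pass} with $z=z'$.
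\end{proof}

\subsection{Loops}

\begin{lemma}\label{lem:loops}
Neither graph contains a loop.
\end{lemma}

\begin{proof}
Suppose that $\Gamma_P$ does. An innermost loop encloses a row $u$ that meets no loop and no boundary edge.

\step{Case 1: $\D\ge4$.} We follow \cite[Lemma~5.1]{LQZ}. Take an innermost component of the graph formed in $\hQ$ by the edges with an end labeled $+u$. It has at least twice as many edges as vertices, so it has a bounded face $f$ with at most three sides. Each edge inside $f$ is parallel to a side.

The family of edges parallel to a given side contains no loop of $\Gamma_P$. Otherwise every member would join a pair of labels $x,-x$, and the side would be a loop at $u$. By Lemma~\ref{lem:wind}(1), no label occurs at both ends of the family, so it has at most $p$ members. Hence no corner of $f$ has $+u$ at both ends, and $\partial f$ is a $(+u)$--cycle. Then $f$ contains a Scharlemann face, whose edges are loops of $\Gamma_P$. This is a contradiction.

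\step{Case 2: $\D=2$.} The attaching annuli cross in two squares, which we call the \emph{sides} $+1$ and $-1$. We write $(u,i,c)$ for the point of $\alpha_u\cap\beta_i$ on side $c$.

A \emph{lobe} with root $v$ is a disk in $\hP$ with the following properties. It is bounded by a loop at $v$ and an arc of $\alpha_v$ lying in one side. It does not contain the vertex $v$. Finally, $v$ lies above all the rows in the disk or below all of them.

\step{Claim.} Let $f$ be a bounded face of a subgraph of $\Gamma_Q$. Assume that $f$ contains no vertices, that $\omega(f)=0$, and that its lifted corners lie in a single lift of $[+t,-t]$. Assume also that either $t=p$, or the edges of $f$ lie inside a lobe with root $v$ and join row $t$ to row $t$ or row $v$, where $t$ is the top row in the lobe. Then an edge of $f$ bounds a lobe with root $t$.

\step{Proof of the Claim.} We may assume that the ends on row $v$, if any, lie on side $+1$. Give each column the sign of its row labels on side $+1$. Both signs occur on $\partial f$. Otherwise the boundary of a Scharlemann face in $f$ would be homotopic in $M(\alpha)$ to a nonzero power of an essential curve on $F_\alpha$.

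Each edge of the walk around $f$ runs from $-t$ to $+t$, from row $v$ to $+t$, or from $-t$ to row $v$. By the parity rule there is a sign $\eta$ such that edges of the second kind start at columns of sign $\eta$, and edges of the third kind end at columns of sign $-\eta$. An edge $e$ from a column of sign $-\eta$ to one of sign $\eta$ is therefore a loop at $t$, with both ends on side $\eta$. An edge $e'$ from sign $\eta$ to sign $-\eta$ meets row $t$ only on side $-\eta$. If $e$ does not bound a lobe, then the disk bounded by $e$ and the arc in side $\eta$ contains the vertex $t$, and hence contains $e'$. Then $e'$ is a loop that bounds a lobe. This proves the Claim, and there is a symmetric statement for bottom rows.

\smallskip
Apply Lemma~\ref{lem:wind} to an innermost component of the graph of all interior edges of $\Gamma_Q$. The label $+u$ lies inside no outer corner, so there is a Scharlemann face. By the Claim, $\hP$ contains a lobe. At most $q$ edges inside it reach its root, while there are $2q$ column labels. The same reasoning, applied to the edges that join two vertices inside this lobe, therefore gives a lobe in $\hQ$.

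Choose innermost lobes in both disks, with vertex sets $U$ and $V$ and roots $v$ and $\rho$. Let $\Gamma\subset\hQ$ be an innermost component of the graph on $V$ formed by the edges that lie inside both lobes and miss $\rho$. None of these is a loop at $v$. In a bounded face $f$ of $\Gamma$, each corner lies between two consecutive labels of $\pm U$, and the lifted walk never moves to a later such interval. If $\omega(f)\le0$, it follows that $\omega(f)=0$ and that all corners lie in one interval. This interval contains an outer arc, since $f$ contains a Scharlemann face. The Claim then gives a smaller lobe, which is impossible.

By Lemma~\ref{lem:wind}(2), each of the $2|U|$ labels in $\pm U$ lies inside an outer corner of $\Gamma$. The edge at such a point leads to $\rho$ and ends on a row of $U\cup\{v\}$, on one fixed side. Hence $2|U|\le|U|+1$. So $U=\{u'\}$, and similarly $V=\{i\}$. The two edges at $\alpha_{u'}\cap\beta_i$ now end at the same point of $\alpha_v\cap\beta_\rho$, which is absurd.
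\end{proof}

There are thus no Scharlemann faces. By Lemma~\ref{lem:wind}(2), every label occurs on a boundary edge, so every vertex of either graph meets at least two boundary edges. It follows that \emph{no cycle encloses a vertex}, that \emph{edges joining the same two vertices are parallel}, and that \emph{there are no $x$--cycles}. Moreover, the conclusion of Lemma~\ref{lem:wind}(2) holds for every connected graph of interior edges.

\subsection{Branches}

A \emph{branch} of $\hP$ with \emph{root} $v$ is a disk $D\subset\hP$ that contains at least one vertex but not $v$, and whose frontier consists of an arc $J\subset\alpha_v$ and two arcs in $P-Q$ joining $\partial J$ to $\partial\hP$. It is \emph{minimal} if it contains no branch with fewer vertices.

\begin{lemma}\label{lem:branch}
Branches exist. If $D$ is a minimal branch with vertex set $U$ and root $v$, then the following hold.
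\begin{enumerate}
\item The interior edges in $D$ form a connected graph on $U\cup\{v\}$ in which every vertex has exactly one outer corner.
\item The boundary edges at each $u\in U$ form a single parallel family.
\item At some $u\in U$, called an \emph{ear}, the interior edges form at most two parallel families.
\end{enumerate}
\end{lemma}

\begin{proof}
An outermost argument gives a column whose boundary edges are mutually parallel. By Lemma~\ref{lem:basic}, the edges at a row therefore cannot all be mutually parallel boundary edges. So $p\ge2$, and branches exist.

Suppose that a component of the graph in (1) misses $v$. Then it has at least two vertices, or it is a vertex with two nonparallel boundary edges. Either way $D$ contains a smaller branch. So it does if a vertex has two outer corners, or if two consecutive boundary edges in the outer corner of $u\in U$ cut off a vertex. This proves (1) and (2). After parallel edges are identified, the graph is outerplanar and so has two vertices of degree at most two. One of them lies in $U$.
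\end{proof}

We always shrink a minimal branch so that only interior edges end on $J$.

\begin{proposition}
$\D=2$.
\end{proposition}

\begin{proof}
No label occurs at both ends of a parallel family of interior edges of $\Gamma_P$, so such a family has at most $q$ members. If $\D\ge4$, an ear therefore meets at least $2q$ consecutive parallel boundary edges. Two of them lie on a column whose boundary edges are mutually parallel, contrary to Lemma~\ref{lem:basic}.
\end{proof}

\section{Minimal branches at distance two}

We keep the notation $(u,i,c)$ from the proof of Lemma~\ref{lem:loops}. Such a point is a \emph{boundary point} if it is the end of a boundary edge.

\subsection{Rectangles}

\begin{lemma}\label{lem:rectangle}
Let $\sigma\subset\alpha_u$ and $\tau\subset\beta_i$ be arcs with a common endpoint, at most one of which contains an outer arc. Suppose that $\sigma$ is the end of a parallel family of boundary edges in $\Gamma_P$, and that $\tau$ is the end of such a family in $\Gamma_Q$. Then every point of $\partial P\cap\partial Q$ in the rectangle in $F$ spanned by $\sigma$ and $\tau$ is a boundary point.
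\end{lemma}

\begin{proof}
The rectangle is embedded in one of the attaching annuli, and the rows and columns divide it into squares. Consider a square with edges $e_0,e_1,e_2,e_3$ at its vertices, where $e_3$ is opposite $e_0$. Suppose that $e_0,e_1$ are parallel boundary edges in $P$ and that $e_0,e_2$ are parallel boundary edges in $Q$, along the two sides of the square at $e_0$.

Push the union of the square and the two disks of parallelism slightly into the adjacent component of $M-(P\cup Q)$. The result is a triangle with interior disjoint from $P\cup Q$. One side lies in $Q$ and runs from a point of $e_3$ to $S$ alongside $e_1$. Another lies in $P$ and runs from the same point to $S$ alongside $e_2$. The third lies in $S$. Isotope $Q$ across this triangle. This cuts $e_3$ into two arcs with new ends on $S$ and changes no other edge. The edge at the fourth vertex is now a boundary edge, parallel to $e_2$ in $P$ and to $e_1$ in $Q$.

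Repeat the move square by square. It never increases the number of interior edges, and it decreases that number whenever $e_3$ is interior. By minimality, no interior edge ended in the rectangle.
\end{proof}

Fix minimal branches $D\subset\hP$ and $D'\subset\hQ$, with vertex sets $U$ and $V$, roots $v$ and $\rho$, and frontier arcs $J\subset\alpha_v$ and $J'\subset\beta_\rho$. For $i\in V$, let $Y_i$ be the arc of row labels carried by the boundary edges at $i$. For $u\in U$, let $X_u$ be the corresponding arc of column labels. A label is \emph{covered} if it lies in one of these arcs. By Lemma~\ref{lem:basic},
\begin{equation}\label{eq:one}
\text{for $u\in U$ and $i\in V$, at most one point of $\alpha_u\cap\beta_i$ is a boundary point.}
\end{equation}

\begin{corollary}\label{cor:absorb}
Let $u\in U$ and $i\in V$. Suppose that $(u,i,-c)$ is a boundary point and that an interior edge joins $(u,i,c)$ to a point $w$. Then the column label of $w$ is not in $X_u$, or its row label is not in $Y_i$.
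\end{corollary}

\begin{proof}
Suppose otherwise, and put $\pi=(u,i,-c)$. Within the boundary families, take arcs $\sigma\subset\alpha_u$ and $\tau\subset\beta_i$ from $\pi$ to the points carrying the labels of $w$. The intersection sign at any point is the product of its side and the signs of its two labels. The points $\pi$ and $w$ have the same intersection sign, since each has the sign opposite to that of $(u,i,c)$. Traversing an outer arc reverses both the side and the sign of the label being read. Hence $w$ lies on side $c$ exactly when just one of $\sigma,\tau$ contains an outer arc.

So if at most one of them contains an outer arc, $w$ is the fourth vertex of the rectangle they span. If both do, then $w$ lies on side $-c$. Neither arc contains $(u,i,c)$, so each meets the column or row of $w$ already on side $-c$, and $w$ is the fourth vertex of the rectangle spanned by two subarcs. Either way Lemma~\ref{lem:rectangle} is contradicted.
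\end{proof}

\subsection{The position of the roots}

Put $k=|U|$, $b=\min U$ and $t=\max U$. Let $H$ be the set of interior edges lying in both $D$ and $D'$, and let $L$ be the set of row labels of their ends on $J'$. Thus $L\subset\pm U\cup\{\pm v\}$, and $L$ contains every label of $\pm U$ that occurs on $J'$.

\begin{lemma}\label{lem:count}
Every label on $J'$ is covered. If $x\in\pm U$ is not covered, then from any vertex of $V$ the edges with tail $x$ lead to $\rho$ through $H$. In particular, at most $|L|$ labels of $\pm U$ are not covered.
\end{lemma}

\begin{proof}
If $x$ is not covered, an interior edge in $D'$ leaves each vertex of $V$ at the label $x$. Since there are no $x$--cycles, these edges lead to $\rho$, and $x$ does not occur on $J'$.
\end{proof}

Consider a connected graph of interior edges in $D'$ that contains $\rho$ and at least one edge. Its \emph{main corner} is the outer corner containing $\beta_\rho-J'$. We lift its outer walk as follows. Let $[s,s']$ be a lift of the arc complementary to the main corner. Start from $y_0=s$, let $[x_j,y_j]$ for $1\le j\le n$ be the other outer corners, and return to the main corner at $x_{n+1}$. By Lemma~\ref{lem:wind}(2),
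\begin{equation}\label{eq:end}
s\le s'\le x_{n+1}<y_n .
\end{equation}
We denote suitable lifts of labels by the labels themselves.

\begin{lemma}\label{lem:root}
After reversing the numbering of the rows if necessary, $v>t$ and an edge of $H$ joins rows $t$ and $v$. Neither $+b$ nor $-b$ occurs on $J'$, and at least one of $\pm t$ is covered.
\end{lemma}

\begin{proof}
Regard $H$ as a graph on $V\cup\{\rho\}$. Call an arc of labels a \emph{wall} if no edge of $H$ has both its labels in the arc, and no outer corner other than the main one contains the arc in its interior. A label of $\pm U$ inside such a corner belongs to a boundary edge at a vertex of $V$. So an uncovered label of $\pm U$ is a wall. By \eqref{eq:one} and Lemma~\ref{lem:loops}, the arc $Z_t=[+t,-t]$ is a wall unless $v>t$ and an edge of $H$ joins $t$ to $v$. The analogous statement holds for $Z_b=[-b,+b]$. Thus at least one of the two is a wall. By Lemma~\ref{lem:wind}(2) and \eqref{eq:pass}, every component of $H$ contains $\rho$, so $H$ is connected.

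Let $[z,z']$ be a lift of a wall. If $y_j\le z'$ for some $j\le n$, then \eqref{eq:pass} gives $y_j,\dots,y_n\le z'$, and hence $x_{n+1}<z$. By \eqref{eq:end}, the interval $[s,s']$ misses $[z,z']$. If it lies below, then $y_j\le z'$ for all $j\le n$. If it lies above, then $y_j>z'$, and so $x_j\ge z$, for $1\le j\le n$.

Suppose that $k\ge2$, that $[s,s']\subset(+b,+t)$, and that $Z_b$ and one of $Z_t,\{+t\}$ are walls. Then none of the $k$ labels in $-U$ is covered, whereas $|L|\le(k-2)+1$. This contradicts Lemma~\ref{lem:count}. The same applies with the signs reversed. For $k=1$ the arcs $Z_t$ and $Z_b$ cover all labels. So in every case they cannot both be walls. We may assume that $Z_t$ is not a wall, which gives all assertions but the last.

If neither of $\pm t$ is covered, the preceding paragraph forces $[s,s']\subset(+t,-t)$, and then no label of $\pm U$ is covered. So $2k\le|L|\le2$. No label of $\pm V$ is covered either, and hence $|V|=1$ as well. The two edges at the intersection of this row and this column are parallel in both graphs, a contradiction.
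\end{proof}

We number the rows and columns so that $v>\max U$ and $\rho>\max V$.

A branch is \emph{small} if it contains at most half of the vertices of its disk. Small branches exist. This is clear if $p=2$. If $p\ge3$, cut $\hP$ along a row other than $1$ and $p$ together with its boundary edges. If only one piece contains vertices, then that piece is not a minimal branch, by Lemma~\ref{lem:root}. In any case some branch has fewer than $p-1$ vertices, and either it or the complementary branch with the same root is small. \emph{From now on $D$ and $D'$ are small.}

\subsection{Gaps and classes}

A \emph{gap} is a pair $u<u^+$ of consecutive elements of $U$. Each column has two \emph{gap arcs} for it, labeled $[+u,+u^+]$ and $[-u^+,-u]$. An interior edge with an end on one of these two rows lies in $D$, so its other end is not on a row strictly between them.

A \emph{strip of length $m$} for the gap is a disk in $Q$ cut off by a path of the following form. The path starts with a boundary edge on row $u$ and ends with a boundary edge on row $u^+$. In between it follows $m$ equally labeled gap arcs from row $u$ to row $u^+$, alternating with $m-1$ interior edges from row $u^+$ to row $u$. Note that a strip contains no vertices.

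\begin{lemma}\label{lem:strip}
Every gap has a strip.
\end{lemma}

\begin{proof}
Consider the graph in $\hQ$ of all edges with an end on row $u$ or $u^+$. By Lemma~\ref{lem:wind}(2), each component contains boundary edges. Choose an outermost component, so that all other vertices lie in a single complementary region. The outer walk of its interior edges passes $[+u,+u^+]$ for a first time at some step. Apply \eqref{eq:pass} there, and go back along the walk until a corner contains $+u$ in its interior. This exhibits a complementary region cut off by a path of the required form. The interval $[-u^+,-u]$ gives a second such region. At least one of the two contains no vertices.
\end{proof}

A gap is \emph{linked} if it has a strip of length one, and \emph{broken} otherwise. For a broken gap, some edge joins the two rows with labels of the same sign. So \emph{the rows of a broken gap are not parallel}.

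\begin{lemma}\label{lem:barrier}
A gap arc of a broken gap is not contained in the end of a parallel family of edges of $\Gamma_Q$.
\end{lemma}

\begin{proof}
Suppose that it is. Then the gap arc is a side of a rectangle $B\subset Q$ between parallel edges $e$ and $e^+$. These are interior edges, since the gap is broken. Let $\Phi$ be a strip for the gap, of length $m\ge2$.

The opposite side of $B$ has its ends on rows of $U\cup\{v\}$ and crosses no row of $U$ in its interior. Since $u$ and $u^+$ are not parallel, the annulus in $F$ between them meets $D$ from the same side at both rows. The opposite side of $B$ also leaves $D$ on this side at both ends. If it had an end on row $u$ or $u^+$, it would therefore be a gap arc for the same gap, and $\partial B$ would be an $x$--cycle. So it has no such end.

Suppose first that its ends lie on the same row, or on two rows joined by an edge in $D$. Remove the vertices $u$ and $u^+$ from $D$ and add the annulus between them, obtaining a once-punctured torus. The edges $e,e^+$ and the gap arc close up to a curve $\mu$ that crosses the core of the annulus once. The path cutting off $\Phi$ is a proper arc that misses $\mu$ and crosses the core $m$ times in the same direction. Thus this arc is nonseparating, yet its intersection number with every closed curve is divisible by $m$. This is impossible.

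Since rows $t$ and $v$ are joined by an edge in $D$, the opposite side of $B$ must be a gap arc for a second gap, whose rows are not joined by any edge. By Lemma~\ref{lem:strip}, that gap has a strip $\Phi'$ of length one. The disks $B,\Phi,\Phi'$ are distinct components of $Q$ cut along $Q\cap D$, and they meet $D$ from the same side. So they are pairwise disjoint.

Tube $D$ across both gaps and push the tubes into $M$. This gives a surface $T$ of genus two with one boundary component. With suitable orientations, the curve $\partial B$ and the arcs $\Phi\cap T$ and $\Phi'\cap T$ have intersection numbers
\[
(1,1),\qquad(m,0),\qquad(0,1)
\]
with the cores of the two tubes. As $m\ge2$, no nontrivial combination of these vectors with coefficients $0,\pm1$ vanishes. So the curve and the two arcs together do not separate $T$. Compressing $T$ along $B$ and boundary-compressing it along $\Phi$ and $\Phi'$ therefore yields a disk $D^*$. It has $k-4$ vertices and the same frontier as $D$.

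Push this frontier slightly off the $2$--handle. Join $D^*$ along it to a copy of $D$ pushed to the side away from the tubes. The result is a properly embedded disk in $M(\alpha)$ with $2k-4<p$ vertices. Its boundary is the whole boundary of a regular neighborhood in $S$ of $(D\cup\Phi\cup\Phi')\cap S$. That neighborhood has Euler characteristic $-1$ and connected boundary, so it is a once-punctured torus. The component of $S$ containing it is not a torus. Hence the new disk compresses $S$, contrary to the minimality of $p$.
\end{proof}

At an ear of $D'$ the edges form at most three parallel families, so at most three gap arcs fail to lie in the end of a family. Hence \emph{at most one gap is broken}. Cutting $U$ at the broken gap, if there is one, divides it into one or two \emph{classes}. The same holds for $V$. We say that a class of $U$ and a class of $V$ \emph{touch} if some row of the first meets some column of the second in a boundary point.

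\begin{lemma}\label{lem:classes}
\leavevmode
\begin{enumerate}
\item Columns in the same class have their boundary points on the same rows and sides.
\item Each class touches at most one class. For $i\in V$, the set $Y_i\cap\pm U$ is empty, or is $+W$ or $-W$ for a class $W$ of $U$.
\item If $i,i'\in V$ lie in the same class and are consecutive on the outer walk of the graph of all interior edges in $D'$, then $Y_i=Y_{i'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma~\ref{lem:rectangle} to a strip of length one and the boundary family at either of its columns. For (2), suppose that $Y_i$ contains labels of two rows in $U$. By \eqref{eq:one}, the part of the family between them contains no outer arc. So the labels have the same sign, and all gaps between the two rows are linked. Now use (1), for both rows and columns.

For (3), we have $Y_{i'}=\pm Y_i$ by (1). By Lemma~\ref{lem:branch}, the edge of the walk joins the label just after $Y_i$ to the label just before $Y_{i'}$. If $Y_{i'}=-Y_i$, this edge would be a loop in $\Gamma_P$.
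\end{proof}

From here on, \emph{the outer walk} means that of the graph of all interior edges in $D'$. The labels on $J'$ are then those of $[s,s']$, and the interiors of the corners $[x_j,y_j]$ are lifts of the arcs $Y_i$.

\begin{lemma}\label{lem:forward}
Let $Z$ be $[+r,-r]$ or $[-r,+r]$ for some row $r$. Suppose that the columns $i\in V$ with $Y_i\cap Z\ne\varnothing$ lie in one class, and that each of these $Y_i$ contains exactly one endpoint of $Z$. Then the outer walk passes a lift $[z,z']$ of $Z$ at a step $j\le n$ only if $z<s\le z'$.
\end{lemma}

\begin{proof}
By \eqref{eq:pass}, $z\le x_j<y_{j-1}\le z'$. This is the assertion if $j=1$. If $j\ge2$, the arcs $Y_i$ at steps $j-1$ and $j$ both meet $Z$, so they coincide by Lemma~\ref{lem:classes}(3). This common arc contains $z'$ and has its last label in $[z,z')$. It therefore contains $z$ too, a contradiction.
\end{proof}

\section{The distance-two contradiction}

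\subsection{Two small minimal branches}

\begin{proposition}\label{prop:pair}
For any small minimal branches $D$ and $D'$, the following hold.
\begin{enumerate}
\item Both points of $\alpha_v\cap\beta_\rho$ lie in $J\cap J'$.
\item After exchanging $\alpha$ and $\beta$ if necessary, there is a row $u\in U$ below $t$ such that both points of $\alpha_u\cap\beta_\rho$ are boundary points, and an interior edge ends at a point of $\alpha_t\cap\beta_\rho$ outside $J'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U_2$ and $V_2$ be the classes containing $\max U$ and $\max V$. Put $U_1=U-U_2$ and $V_1=V-V_2$. By Lemma~\ref{lem:root}, each of $U_2$ and $V_2$ touches a class. Let $V^*$ be the class touching $U_2$.

Call $V$ \emph{bridged} if it has a class whose arcs $Y_i$ lie in the interior of $Z_t=[+t,-t]$. Such a class touches no class of $U$. If $V$ is not bridged, then only the arcs of $V^*$ meet $Z_t$. Define bridging for $U$ symmetrically. Up to exchanging $\alpha$ and $\beta$, there are three cases. The first and third turn out to be impossible.

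\step{Case 1: $U$ and $V$ each have one class.} By Lemma~\ref{lem:classes}, all the $Y_i$ are equal, and exactly $k$ labels of $\pm U$ are covered. One of the covered labels is $+b$ or $-b$, which does not occur on $J'$. By Lemma~\ref{lem:count}, $L$ must therefore contain $+v$ or $-v$. So an edge of $H$ ends at a point $w\in\alpha_v\cap\beta_\rho$. Its other end is a point $(u,i,c)$ with $u\in U$ and $i\in V$, and $(u,i,-c)$ is a boundary point. Both labels of $w$ are covered, so they lie in $X_u$ and $Y_i$. This contradicts Corollary~\ref{cor:absorb}.

\step{Case 2: $U$ has two classes and $V$ is not bridged.}

\step{Claim 1.} The labels $\pm t$ do not both occur on $J'$. The set $L$ either contains both $\pm v$ or consists of just one of them.

\step{Proof of Claim 1.} This is clear if no label of $\pm U$ occurs on $J'$. Otherwise, reversing the orientation of $Q$ if necessary, we may assume that a label of $+U$ occurs there. Then $+b<s\le+t$. By Lemma~\ref{lem:forward} the outer walk does not pass $Z_t$, so $y_j\le-t$ for all $j\le n$. By \eqref{eq:end}, $-t$ does not occur on $J'$.

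The walk also does not pass the lift of $Z_b$ just below $s$. If $U_1$ touches a class, this follows from Lemma~\ref{lem:forward}, since that class is not $V^*$ and the arcs of $V^*$ miss $Z_b$. If not, it follows from \eqref{eq:pass} applied to the uncovered label $+b$. Since $y_n>s$, we get $y_j>+b$, and hence $x_j\ge-b$, for $1\le j\le n$. So no label of $-U$ is covered.

Suppose that $L$ does not contain both $\pm v$, and write $U=\{u_1<\dots<u_k\}$. By Lemma~\ref{lem:count}, $L$ consists of $+u_2,\dots,+u_k$ and one of $\pm v$. Moreover every label of $+U$ is covered, and each label $x\in-U$ is the tail of exactly one edge $e_x$ of $H$ ending at $\rho$. In particular $U_1$ and $U_2$ touch different classes, so every $Y_i$ meets $+U$.

Let $x\ne x'$ lie in $-U$, and let $i$ be the tail vertex of $e_x$. The edges with tail $x'$ lead from $i$ to $\rho$ and end with $e_{x'}$. Together with $e_x$ they bound a disk. The corner of this disk at $i$ avoids $Y_i$, so it lies in $[-t,-b]$. Its corner at $\rho$ lies in $J'$. Hence the heads of the edges $e_x$ appear on $J'$ in the order opposite to that of their tail labels. It follows that an edge joins $-u_l$ to $+u_{l+1}$ for each $l<k$. By the parity rule all rows of $U$ are parallel. This is impossible, since a gap is broken. Claim~1 is proved.

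\step{Claim 2.} $L$ contains both $\pm v$.

\step{Proof of Claim 2.} Otherwise $|L|=1$, and at most one label of $\pm U$ is uncovered. Then both classes of $U$ touch classes of $V$. So $V$ has two classes and $U$ is not bridged. Claim~1, with $\alpha$ and $\beta$ exchanged, shows that the unique edge of $H$ at $\rho$ is also the unique edge of $H$ at $v$. By Lemma~\ref{lem:root}, its other end is on row $t\ne b$. Delete this edge. In the remaining graph on $V$, no edge has both labels in $Z_b$, and by \eqref{eq:one} no outer corner contains $Z_b$ in its interior. This contradicts Lemma~\ref{lem:wind}(2) and \eqref{eq:pass}, and proves Claim~2.

\smallskip
Claim~2 gives (1). The labels $\pm v$ are covered, necessarily by $V^*$. Take $i\in V^*$ and the side $c$ for which $(t,i,c)$ is a boundary point. By \eqref{eq:one}, the boundary family at $i$ runs within side $c$ from this point to $(v,i,c)$. If $\alpha_t\cap\beta_\rho$ contained a boundary point, the boundary family at $t$ would likewise run within side $c$ to $(t,\rho,c)$. Lemma~\ref{lem:rectangle} would then make $(v,\rho,c)$ a boundary point, contrary to (1). So both points of $\alpha_t\cap\beta_\rho$ are ends of interior edges. By Claim~1, one of them lies outside $J'$.

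It also follows that the arcs $X_u$ with $u\in U_2$ miss $Z=[+\rho,-\rho]$. By (1) and Lemma~\ref{lem:root}, every label of $Z$ occurs on $J$. These labels are therefore covered by $U_1$. By \eqref{eq:end}, the outer walk in $D$ starts at or before $+\rho$ and passes $Z$. Lemma~\ref{lem:forward} now shows that $X_u$ contains both $\pm\rho$ for $u\in U_1$. This proves (2).

\step{Case 3: $U$ and $V$ are both bridged.} Now $U_2$ touches $V_2$, and the bridging classes are $U_1$ and $V_1$. No label of $\pm U_1$ or $\pm V_1$ is covered, so none occurs on $J'$ or $J$. Let $r<r^+$ be the broken gap of $U$.

Let $i$ be an ear of $D'$. If $i\in V_1$, then one of its two interior families contains a gap arc for $r<r^+$, contrary to Lemma~\ref{lem:barrier}. So $i\in V_2$, and we may assume that $+U_2\subset Y_i$. By the same lemma, the two interior families at $i$ meet inside $[-r^+,-r]$. The family $A$ that follows $Y_i$ thus carries all labels of $-U_2$, and together with $Y_i$ it carries all of $Z_t$. It leads to the next vertex $i'$ of the outer walk. If $i'\in V$, the labels of $A$ at $i'$ run backward from the beginning of $Y_{i'}$. We make two observations.

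First, if $i'\in V_2$, then every edge of $A\cap H$ ends at $i'$ on a row of $U_1$. Indeed $Y_{i'}=Y_i$, so these edges end at consecutive labels of $\pm U$, running backward from $+r$. By Lemma~\ref{lem:barrier} they cannot continue beyond $-r$.

Second, $i'\notin V_1$. Otherwise no edge of $H$ ends on $\alpha_v\cap\beta_{i'}$, and the edges of $A\cap H$ end at consecutive labels of $\pm U$ running backward from $+t$. The first of them is not a loop of $\Gamma_P$, so it starts on row $v$. There are then more than $|U_2|$ of them, and their ends include $+r^+$ and $+r$. This contradicts Lemma~\ref{lem:barrier}.

Now take an ear $u$ of $D$. By symmetry $u\in U_2$, so one point of $\alpha_u\cap\beta_i$ is a boundary point. The edge at the other point belongs to $A$. Let its far end be $w\in\alpha_{u'}\cap\beta_{i'}$. The second observation, applied in both graphs, gives $i'\notin V_1$ and $u'\notin U_1$. The first then gives $i'\notin V_2$ and $u'\notin U_2$. So $w\in\alpha_v\cap\beta_\rho$. The row label of $w$ lies in $Z_t$. It does not occur on $A$ at $i$, since there are no $x$--cycles. Hence it lies in $Y_i$. Likewise the column label of $w$ lies in $X_u$. This contradicts Corollary~\ref{cor:absorb}.
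\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Call a branch \emph{terminal} if it contains no branch whose root is one of its own vertices. A terminal branch contains a minimal branch with the same root. By Proposition~\ref{prop:pair}(1), two small terminal branches with the same root cannot have disjoint interiors.

We choose $D'$ as follows. If every small branch of $\hQ$ is terminal, let $D'$ be any small minimal branch. Otherwise let $\Omega$ be a small nonterminal branch with as few vertices as possible, and let $D'\subset\Omega$ be a minimal branch whose root is a vertex of $\Omega$. Choose $D\subset\hP$ by the same rule. By symmetry we may assume that Proposition~\ref{prop:pair}(2) holds as stated.

The two boundary edges at $\alpha_u\cap\beta_\rho$ are parallel in $\Gamma_P$, so they are not parallel in $\Gamma_Q$. Together with the vertex $\rho$, they cut $\hQ$ into two disks that both contain vertices. Since $u<t<v$, one of these disks contains both $D'$ and the interior edge that ends on $\alpha_t\cap\beta_\rho$ outside $J'$. The other vertex of that edge is not in $D'$. So there are two further branches with root $\rho$, such that they and $D'$ have pairwise disjoint interiors. Their frontiers follow the two boundary edges and the frontier of $D'$.

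If every small branch is terminal, then one of these two is small and terminal. Otherwise at most one of them contains the root of $\Omega$. The other then lies in $\Omega$ and has fewer vertices, so it is small and terminal. In both cases $D'$ and another small terminal branch with root $\rho$ have disjoint interiors. This contradiction completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:closed}}

\begin{proof}
Cut $M$ along $\Sigma$, and let $N$ be the component containing $F$. Since $\Sigma$ is incompressible and $M$ is simple, $N$ is irreducible, boundary-irreducible and atoroidal. An incompressible annulus in $N$ that meets $F$ misses the copies of $\Sigma$, by hypothesis. It is therefore boundary-parallel in $M$, across a solid torus that cannot contain $\Sigma$. So $N$ is $F$--simple.

If $\Sigma$ compresses in $M(\gamma)$, then $\partial N-F$ compresses in $N(\gamma)$. By Theorem~\ref{thm:main}, any two such separating slopes are disjoint. Finally, $F$ carries at most $2g(F)-3$ distinct pairwise disjoint separating slopes.
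\end{proof}

\end{document}
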